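\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp extinction times for two-type annihilation on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study balanced two-type annihilation on a regular graph with $n$ vertices. Red and blue particles initially fill the graph, take random walk steps at possibly different speeds, and are destroyed in pairs when opposite colours meet. Haslegrave and Keevash showed that extinction takes $\Theta(n\log n)$ steps if the spectral gap exceeds an explicit constant. We prove this for every positive gap, and we determine the extinction time up to a factor $1+o(1)$ for every regular expander, all speeds and every starting configuration. If the ratio of the speeds is $n^{o(1)}$ then the answer is $\log n$ times the mean meeting time of two walkers. For larger ratios it can depend on the starting configuration, and is given by an explicit formula in terms of hitting times. In particular, the complete graph is asymptotically fastest among regular expanders.
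\end{abstract}

\section{Introduction}

The reaction $A+B\to\varnothing$ between two diffusing species is a basic example of a particle system in which local fluctuations compete with mean-field behaviour. On $\mathbb Z^d$, with equal densities and equal speeds, the order of decay of the density was found by Bramson and Lebowitz \cite{BL}. Unequal speeds are harder to handle. Cabezas, Rolla and Sidoravicius \cite{CRS} extended the lower bound $c/t$ on the density to arbitrary speeds, and Bou-Rabee and Panagiotis \cite{BP} recently found the order of the expected number of visits to a site when one species is immobile. All of these results start from independent random configurations.

On a finite graph one can start from an arbitrary configuration and count the steps taken before all particles disappear. This problem was introduced by Cristali, Jiang, Junge, Kassem, Sivakoff and York \cite{CJ}. Haslegrave and Keevash \cite{HK} determined the order of magnitude on regular graphs with a large spectral gap. Here we determine the asymptotics on all regular expanders.

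\subsection{Balanced two-type annihilation}

Let $G$ be a connected simple regular graph on $n$ vertices and let $0\le p\le 1/2$. A \emph{starting configuration} consists of disjoint sets $R$ and $B$ of $\lfloor n/2\rfloor$ vertices, with one red particle on each vertex of $R$ and one blue particle on each vertex of $B$. In each \emph{step} we select red with probability $p$ and blue with probability $q=1-p$, and a uniformly random particle of that colour moves to a uniformly random neighbour. If it finds particles of the other colour there, then it is removed together with one of them. The \emph{extinction time} $T$ is the total number of steps.

Let $P$ be the transition matrix of simple random walk on $G$, and let $\gamma=1-\lambda_2(P)$ be its spectral gap. An \emph{expander sequence} is a sequence of graphs with $n\to\infty$ and $\gamma$ bounded away from zero. The main theorem of \cite{HK} states that $T=\Theta(n\log n)$ provided that the lazy walk has gap at least $0.425$, that is, $\gamma\ge0.85$. This restriction is needed there only for the lower bound. Our first result removes it and gives explicit constants.

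\begin{thm}\label{thm:order}
Let $G$ be a graph on $n$ vertices from a regular expander sequence. For any $p=p(n)\in[0,1/2]$ and any starting configuration,
\[(1-o(1))\,n\log n\le T\le(1+o(1))\,\gamma^{-1}n\log n\]
with high probability and in expectation.
\end{thm}

Three comments are in order.
\begin{enumerate}[noitemsep]
\item The two bounds agree whenever $\lambda_2(P)\to0$, so the lower bound is best possible.
\item This includes the balanced complete bipartite graph. Haslegrave and Keevash \cite{HK2} asked whether its asymptotic extinction time depends on the starting configuration. For configurations as above it does not, whatever the speeds.
\item We do not know whether a lower bound of order $n\log n$ holds for every connected regular graph.
\end{enumerate}

\subsection{The asymptotic formula}

Theorem \ref{thm:order} follows from a formula for $T$, which requires some definitions. Let $H(x,v)$ be the expected number of steps for a random walk from $x$ to hit $v$, and put
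\[H_v=\frac1n\sum_xH(x,v),\qquad \Psi_v=\sum_{x\in B}H(x,v)-\sum_{x\in R}H(x,v).\]
Let $R^*$ be the set of vertices in $R$ that are not cut vertices of $G$. For $s\ge0$ and $K\ge1$ let
\[N(s)=\sum_{v\in R^*}\min\bigl\{1,\ee^{(\Psi_v-s)/H_v}\bigr\},\qquad \theta(K)=\min\{s\ge0:N(s)\le K\}.\]
Finally, let $m_p$ be the expected number of steps until a single red and a single blue particle meet, starting from independent uniformly random vertices. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a graph on $n$ vertices from a regular expander sequence. For any $p=p(n)\in[0,1/2]$ and any starting configuration, writing $\kappa=\max\{1,pn\}$, we have
\[\EE\bigl|T-\theta(\kappa)-m_p\log\kappa\bigr|=o(n\log n).\]
\end{thm}

The two terms correspond to two phases. While there are many more than $pn$ particles, the reds hardly move. The size of the population then behaves as if the red at $v$ were sheltered for $\Psi_v$ steps and afterwards had an exponential lifetime with mean $H_v$. Once there are many fewer than $pn$ particles, both colours mix faster than they react, and each $m_p$ steps reduce the population by a factor of about $\ee$.

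\subsection{Special cases}

The formula simplifies if the reds are not too slow or the graph is homogeneous.

\begin{cor}\label{cor:special}
In the setting of Theorem \ref{thm:main}, the following hold with high probability and in expectation.
\begin{enumerate}[(a),nosep]
\item If $p\ge n^{-o(1)}$ then $T=(1+o(1))m_p\log n$ for every starting configuration.
\item Suppose that $H_v=(1+o(1))h$ uniformly over all but $n^{o(1)}$ vertices $v$. Then $T\ge(1-o(1))h\log n$. Moreover, $T=(1+o(1))h\log n$ if either $p\ge n^{-o(1)}$ or the starting configuration is uniformly random.
\end{enumerate}
\end{cor}

Part (b) applies to all vertex-transitive expanders. It also applies to random $d$-regular graphs for each fixed $d\ge3$, with $h=\frac{d-1}{d-2}n$, whereas the condition of \cite{HK} requires $d\ge177$.

The next result shows that the terms $\Psi_v$ and the cut vertices have a real effect. By (a), a random cubic graph with stationary reds has starting configurations that need more than $4.3n\log n$ steps, although a typical one needs $(2+o(1))n\log n$. By (b), even the order of magnitude in Theorem \ref{thm:order} relies on the graph being filled.

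\begin{prop}\label{prop:examples}
Let $p=0$.
\begin{enumerate}[(a),nosep]
\item Every cubic expander sequence has starting configurations for which $T\ge(3/\log2-o(1))n\log n$ with high probability.
\item For every $\eps>0$ there is a cubic expander sequence on which one can place equally many reds and blues at distinct vertices, leaving at most $\eps n$ vertices empty, so that $\EE T=O(n)$.
\end{enumerate}
\end{prop}

\subsection{Comparison with previous results}

Cristali et al.\ \cite{CJ} studied stars and complete graphs. For complete graphs, Haslegrave and Keevash \cite{HK2} proved that $\EE T=(1+o(1))n\log n$ for all speeds, also allowing some initial configurations with multiply occupied vertices. They sketched the same estimate for complete bipartite graphs with $p=0$. We are not aware of earlier asymptotics for any other regular expanders. Besides the theorem quoted above, \cite{HK} contains the bound $\EE T\ge0.08n\log n$ for arbitrary regular graphs when $p=0$ and the starting configuration is random.

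Mean-field behaviour as in Corollary \ref{cor:special}(a) is known for some related systems. Cooper, Frieze and Radzik \cite{CFR} treated polynomially sparse populations with equal speeds on random regular graphs. Hermon, Li, Yao and Zhang \cite{HLYZ} treated coalescing walks in the `Big Bang' regime, the early period in which most particles disappear. This period is also a main difficulty here, because almost all of our particles die before they have had time to mix.

\subsection{Methods and organisation}

The paper has two parts. The first collects estimates for random walks and shows that reducing the population by a factor $n^{o(1)}$ takes only $o(n\log n)$ steps. This lets us ignore the transitions between phases.

The second part begins with stationary reds. To each red we attach a product of ratios of hitting times, which is a martingale. These martingales give both bounds in the formula involving $\theta$. Next we show that $n^{1-o(1)}$ particles survive the Big Bang at any speeds. For this we adapt the tracer method of \cite{BL,CRS}. That method perturbs a random initial configuration; as ours is deterministic, we instead compare the process with a copy that has a short head start. This replaces the return probability estimates for which \cite{HK} needs a large gap. Finally we analyse the mean-field phase by comparison with independent walks over short periods. This follows the general plan of \cite{HK}, where the threshold $pn$ also appears, but our periods are short enough to identify the constant.

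\subsection{Notation}

Throughout, $G$ is a $d$-regular graph with vertex set $V$ and gap $\gamma\ge\gamma_0>0$, and $n$ is large, so $d\ge3$. The positive constants $c$ and $C$ depend only on $\gamma_0$ and may change from line to line. Since $G$, $p$ and the starting configuration may vary arbitrarily with $n$, our estimates are uniform in them. We call a random variable \emph{negligible} if its ratio to $n\log n$ tends to zero in probability. Inner products and the norm $\|\cdot\|$ are Euclidean.

We use the continuous-time construction from \cite{CRS}. Each particle has its own independent random walk, defined for all time, with jump rate $p$ for red and $q$ for blue. A particle follows its walk while it is alive. We fix an order on the particles, and a particle that jumps onto live particles of the other colour annihilates with the first of them. The jumps of live particles are then the steps of the original model. From now on `time' means continuous time.

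We write $B_t(x)$ and $R_t(x)$ for the numbers of live blues and reds at $x$ at time $t$, and $\eta_t=B_t-R_t$. We let $k_t$ be the number of live blues and $r_t$ the number of vertices occupied by live reds. Steps occur at rate $k_t$, so we will study
\[I=\int_0^\infty k_t\,dt\qquad\text{and}\qquad I[a,b]=\int_0^\infty k_t1_{\{a\le k_t\le b\}}\,dt.\]
We write $T(K)$ for the number of steps until fewer than $K$ blues remain, so $T=T(1)$.

We use two standard inequalities. If $F$ is a function of $m$ independent variables, each of which can change $F$ by at most $1$, then $\PP(|F-\EE F|\ge x)\le2\ee^{-2x^2/m}$ (McDiarmid \cite{McD}). If a martingale $W$ starts at $0$, has increments bounded by $b$, and has conditional variances summing to at most $\sigma^2$, then $\PP(\sup_j|W_j|\ge x)\le2\ee^{-x^2/(2\sigma^2+2bx)}$ (Freedman \cite{Fre}).

\part{General estimates}

In Section \ref{sec:green} we prove the facts about $G$ that we need. In Section \ref{sec:delete} we prove rough upper bounds that hold for all speeds.

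\section{Green's function and cut vertices}\label{sec:green}

The transition matrix $P_t$ of the rate $1$ walk satisfies
\begin{equation}\label{mix}|P_t(x,y)-1/n|\le\ee^{-\gamma t}.\end{equation}
Let $Z(x,y)=\int_0^\infty(P_t(x,y)-1/n)\,dt$ and $z_v=Z(v,v)$. The matrix $Z$ is symmetric and annihilates constants, and its other eigenvalues are $(1-\lambda_i(P))^{-1}$ for $i\ge2$. We have the standard identities (see \cite[Chapter 2]{AF})
\begin{equation}\label{Zid}Z(x,v)-PZ(x,v)=1_{x=v}-1/n,\qquad H(x,v)=n(z_v-Z(x,v)),\qquad H_v=nz_v.\end{equation}
The spectral decomposition gives
\begin{equation}\label{Z2}(1-1/n)^2\le z_v\le\gamma^{-1},\qquad\sum_xZ(x,v)^2\le\gamma^{-2},\end{equation}
where the first inequality uses Cauchy--Schwarz and $P(v,v)=0$. Using $P_t\ge0$ for $t\le\gamma^{-1}\log n$ and \eqref{mix} for larger $t$, and then $\sum_xZ(x,v)=0$, we also get
\begin{equation}\label{Z1}Z(x,v)\ge-\frac{C\log n}n,\qquad\sum_x|Z(x,v)|\le C\log n.\end{equation}
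In particular $H(x,v)\le Cn$, $|\Psi_v|\le Cn\log n$ and $\theta(K)\le Cn\log n$.

Our first lemma uses $Z$ as a potential for two walkers, in the manner of Coppersmith, Tetali and Winkler \cite{CTW}.

\begin{lem}\label{lem:meet}
\leavevmode
\begin{enumerate}[(a),nosep]
\item We have $m_p=\EE H_w$, where $w$ is the vertex at which the two particles in the definition of $m_p$ meet.
\item Suppose two walkers start at $x$ and $y$ and take random walk steps, never simultaneously, at rates in $[0,1]$ that may depend on the past. For $t\ge\log n$, they meet by time $t$ with probability at most
\[g_t(x,y):=\tfrac32Z(x,y)+C_0t/n,\]
where $C_0$ depends only on $\gamma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_s,Y_s$ be the two positions. By \eqref{Zid}, until they meet, the drift of $Z(X_s,Y_s)$ is the sum of the two rates divided by $n$. In (a) the drift is $1/n$, the initial mean is $0$ and the final value is $z_w$, so optional stopping gives the result. In (b), let $\pi$ be the probability in question. Stopping at the meeting or at time $t$, whichever is first, gives $\frac23\pi-Cn^{-1}\log n\le Z(x,y)+2t/n$ by \eqref{Z2} and \eqref{Z1}.
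\end{proof}

An expander with a small gap can have cut vertices, at which a red can trap blues. A \emph{branch} at $v$ is a component of $G-v$ with at most $n/2$ vertices. Let $S_v$ be the union of the branches at $v$, and put $\bar S_v=S_v\cup\{v\}$ and $U_v=V\setminus\bar S_v$. A branch $S$ sends $d\langle1_S,1_S-P1_S\rangle\ge\gamma d|S|/2$ edges to $v$, so $|S_v|\le2/\gamma$. Thus $U_v$ is a single component of $G-v$, and $v$ is a cut vertex exactly when $S_v\ne\varnothing$.

If $w\in S_v$ then the connected set $U_v\cup\{v\}$ lies in $U_w$, so $\bar S_w\subseteq S_v$. If $w\in U_v$ and $v\in U_w$ then the connected set $\bar S_v$ lies in $U_w$. Hence for distinct $v,w$ we have $w\in U_v$ or $v\in U_w$, and the sets $\bar S_v,\bar S_w$ are nested or disjoint. The maximal sets $\bar S_v$ therefore partition $V$ into parts of bounded size.

The number of cut vertices in a regular graph was studied by Nirmala and Rao \cite{NR}. We need the following local estimate.

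\begin{lem}\label{lem:cut}
Every branch $S$ contains at most $(|S|-3)/2$ cut vertices. Furthermore, $|R^*|\ge cn$.
\end{lem}

\begin{proof}
Define the \emph{surplus} of a set to be its number of non-cut vertices minus its number of cut vertices. We show by induction on $|S|$ that a branch $S$ at $v$ has surplus at least $3$, and at least $4$ if $v$ has two or more neighbours in $S$.

Let $F$ be the block of $G$ containing the edges from $v$ to $S$. Suppose that $F-v$ contains $a$ cut vertices of $G$ and $b$ other vertices. The set $S$ is the disjoint union of $F-v$ and the branches at these $a$ vertices, so its surplus is at least $b+2a$. This suffices if $a\ge2$. If $b\ge1$ then $|F|\ge d+1\ge4$, since a non-cut vertex has all its neighbours in one block. So if $a=1$ and $b\ge1$ then $b+2a\ge4$. If $a=0$ then $b\ge d+1\ge4$, as $b=d$ would force all $d$ neighbours of $v$ to lie in $F$. In the remaining case $F$ is a single edge $vw$, so $w$ is the only neighbour of $v$ in $S$, and $w$ has $d-1\ge2$ neighbours in $S_w$. Then $S_w$ consists either of at least two branches or of one branch with surplus at least $4$, so $S$ has surplus at least $3$.

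It follows that every $\bar S_v$ has positive surplus. Summing over the partition above, $G$ has at most $(1/2-c)n$ cut vertices. As $|R|=\lfloor n/2\rfloor$, this gives the second statement.
\end{proof}

We end the section by showing that branches are the only traps.

\begin{lem}\label{lem:escape}
Let $L=\lceil9/\gamma_0^2\rceil$ and $x\in U_v$. With probability at least $c$, a random walk from $x$ reaches a vertex $w$ with $Z(w,v)\le1/3$ within $L$ steps and without visiting $v$. Consequently $H(x,v)\ge cn$.
\end{lem}

\begin{proof}
By \eqref{Z2}, the set $D=\{w:Z(w,v)>1/3\}$ contains $v$ and has at most $L$ vertices. If $d\ge2L$ then the first step ends outside $D$ with probability at least $1/2$. Otherwise, a shortest path in $U_v$ from $x$ to $U_v\setminus D$ has length at most $L$ and is followed with probability at least $(2L)^{-L}$. The last statement holds because $H(w,v)\ge n/2$ for $w\notin D$, by \eqref{Zid}.
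\end{proof}

\section{Deleting particles}\label{sec:delete}

In this section we show that no narrow range of population sizes accounts for many steps.

\begin{prop}\label{prop:narrow}
We have $\EE I=O(n\log n)$, and the variables $I/(n\log n)$ are uniformly integrable. If $0<a\le b\le an^{o(1)}$ then $I[a,b]$ is negligible.
\end{prop}

The idea is that a surviving blue must avoid the reds of the system from which it has been deleted, and these are independent of its walk. This bounds integrals of $r_t$. A second moment estimate then converts $r_t$ into $k_t$.

We start with a deterministic property of the construction, observed in \cite[Section 3]{CRS}. It applies to any paths and any numbers of reds and blues. Simultaneous jumps are performed in the order of the particles. If opposite colours start at the same vertex, we introduce the particles in order and treat each arrival as a jump.

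\begin{lem}\label{lem:delete}
If one particle is deleted, then at each time the set of live particles changes either by losing one particle of that colour or by gaining one of the other colour. Hence deleting a particle, or changing its path, changes the number of live blues by at most $1$.
\end{lem}

\begin{proof}
We use induction over the jumps. Suppose that one of the two systems has a single extra particle $e$. A jump has the same effect on the common particles in both systems unless it annihilates $e$, say with $f$. In that case, if $f$ survives in the other system then $f$ is now the extra particle, so both the colour and the system have switched. Otherwise $f$ annihilates there with some $e'$ of the same colour as $e$, and $e'$ takes the place of $e$. For the last statement, the numbers of live blues for two choices of path lie in the same pair of consecutive integers.
\end{proof}

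By McDiarmid's inequality, any system of $k$ reds and $k$ blues with independent paths therefore satisfies
\begin{equation}\label{conc}\PP(|k_t-\EE k_t|\ge x)\le2\ee^{-x^2/k}.\end{equation}

Next we need a continuous-time relative of the Moving Target Lemma of \cite{HK}. The operator norm argument is standard; compare \cite{OP}.

\begin{lem}\label{lem:target}
Let $(A_s)_{0\le s\le t}$ be a deterministic piecewise constant family of vertex sets. Let $f(x)$ be the probability that a rate $q$ walk from $x$ is outside $A_s$ at every time $s\le t$. Then
\[\sum_xf(x)\le n\exp\Bigl(-\frac{q\gamma}n\int_0^t|A_s|\,ds\Bigr).\]
\end{lem}

\begin{proof}
If $\phi$ vanishes on $A$ then $\langle\phi,1\rangle^2\le(n-|A|)\|\phi\|^2$, so $\langle\phi,\phi-P\phi\rangle\ge\gamma|A|\|\phi\|^2/n$. Hence the transition matrix of the walk killed on $A$, over a period of length $s$, has norm at most $\ee^{-q\gamma|A|s/n}$. Multiply these bounds over the periods on which $A_s$ is constant, and use $\|1\|^2=n$.
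\end{proof}

For a blue particle $i$, let $A^i_t$ be the set of vertices occupied by live reds at time $t$ when $i$ is deleted. These sets are independent of the walk of $i$. While $i$ is alive, $A_t^i$ is the true set of red vertices, and $i$ avoids it. By Lemma \ref{lem:delete}, $A_t^i$ always contains the true set of red vertices and at most one other vertex.

Put $\tau_0=2\gamma^{-1}\log n$. By \eqref{mix}, a blue walk that has run for time at least $\tau_0$ is at any given vertex with probability at most $2/n$.

\begin{lem}\label{lem:initial}
We have $\EE\int_0^{\tau_0}k_t\,dt=o(n\log n)$.
\end{lem}

\begin{proof}
As $k_t$ is non-increasing, it is enough to show $\EE k_t=o(n)$ for $t=\sqrt{\log n}$. Let $y=\sqrt t$ and let $E$ be the event that $\int_0^tr_s\,ds\ge yn$. Define $f^i$ and $f$ as in Lemma \ref{lem:target}, for the sets $A_s^i$ and the true red sets respectively, so that $f^i\le f$. If $i$ starts at $x$ then
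\[\PP(E,\ i\text{ is alive at time }t)\le\EE\Bigl(f^i(x)1_{\{\int_0^t|A_s^i|ds\ge yn\}}\Bigr)\le\EE\Bigl(f(x)1_{\{\int_0^tr_sds\ge(y-1)n\}}\Bigr).\]
Summing over $x\in B$ gives $\EE(k_t1_E)\le n\ee^{-q\gamma(y-1)}=o(n)$.

By Cauchy--Schwarz,
\begin{equation}\label{CS}k_s^2\le r_s\|R_s\|^2.\end{equation}
So if $E$ fails then $(tk_t)^2\le yn\int_0^t\|R_s\|^2ds$. Each $R_s(x)$ is bounded by a sum of independent indicators with total mean at most $1$, so $\EE\|R_s\|^2\le2n$. Thus $\EE(k_t1_{E^c})\le n\sqrt{2y/t}=o(n)$.
\end{proof}

\begin{lem}\label{lem:redsites}
For $1\le a\le b$ there is a random variable $\xi\ge0$, with $\PP(\xi>x)\le\ee^{-x}$ for all $x\ge0$, such that
\[\int_0^\infty r_t1_{\{a\le k_t\le b\}}\,dt\le\int_0^{\tau_0}k_t\,dt+\frac n{q\gamma}\bigl(\log(2b/a)+\xi\bigr).\]
\end{lem}

\begin{proof}
Let $\sigma$ be the first time that $k_t\le b$. The period $[\sigma,\sigma+\tau_0]$ contributes at most the first term on the right. Now restart the clock at $\sigma$, discard the dead particles, and let $J=\int_{\tau_0}^\infty r_t1_{\{k_t\ge a\}}\,dt$.

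Fix $y>0$. For each blue $i$ define $\rho_i$ by $\int_{\tau_0}^{\rho_i}|A_t^i|\,dt=y$; note that $A_t^i$ is never empty. Conditioning on the other walks and using Lemma \ref{lem:target}, the walk of $i$ avoids $A_t^i$ throughout $[\tau_0,\rho_i]$ with probability at most $2\ee^{-q\gamma y/n}$. If $J>y$ then this happens for at least $a$ blues, namely those alive when $\int_{\tau_0}^tr_s\,ds$ reaches $y$. By Markov's inequality, $\PP(J>y)\le(2b/a)\ee^{-q\gamma y/n}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:narrow}]
Note that $\EE I<\infty$, as the process is a finite absorbing Markov chain. We claim that
\begin{equation}\label{second}\EE\int_0^\infty\|R_t\|^2dt\le C\,\EE I.\end{equation}
If $p=0$ then $\|R_t\|^2=k_t$. Otherwise, consider $Q_t=\sum_xR_t(x)(R_t(x)-1)$, which starts and ends at $0$. Blue steps cannot increase $Q_t$, and a red step from $x$ to $y$ changes it by $2(R_t(y)-R_t(x)+1)$. So its drift is at most
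\[2p\bigl(k_t-\langle R_t,R_t-PR_t\rangle\bigr)\le2p\bigl(k_t+\gamma k_t^2/n-\gamma\|R_t\|^2\bigr).\]
Integrating and taking expectations gives \eqref{second}.

By \eqref{CS}, \eqref{second} and Cauchy--Schwarz, any random set of times $\mathcal T$ satisfies
\[\Bigl(\EE\int_{\mathcal T}k_t\,dt\Bigr)^2\le C\,\EE I\cdot\EE\int_{\mathcal T}r_t\,dt.\]
We apply this three times, with Lemma \ref{lem:redsites}. Taking all times gives $\EE I=O(n\log n)$. Taking all times on an event $E$ and none on $E^c$ gives $\EE(I1_E)=o(n\log n)$ whenever $\PP(E)\to0$. Taking $\mathcal T=\{t:\max(a,1)\le k_t\le b\}$ and using Lemma \ref{lem:initial} gives the last statement.
\end{proof}

We record some consequences for later use. First, with high probability,
\begin{equation}\label{crude}I\le n\log^2n,\quad\text{and so}\quad k_t\le t^{-1}n\log^2n\ \text{ for all }t>0.\end{equation}
Second, the number of steps by time $t$ minus $\int_0^tk_s\,ds$ is a martingale with variance at most $\EE I$, so
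\begin{equation}\label{steps}\EE\bigl|T(K)-I[K,n]\bigr|=O(\sqrt{n\log n}).\end{equation}
Thus $T(K)-T(K')$ is negligible whenever $K,K'\ge1$ differ by a factor $n^{o(1)}$. The number of steps by any time $t\le n^{o(1)}$ is also negligible, since $\int_0^tk_s\,ds\le I[n/t,n]+n$.

Third, we can compare with stationary reds. Let $k_t^0$ refer to the process with $p=0$, built from the same blue walks run at rate $1$. Replacing the walk of a red by a constant path has no effect if that red dies before its first jump. The number of other reds is at most the number of red steps, which has mean $p\,\EE I$. So by Lemma \ref{lem:delete}, with high probability,
\begin{equation}\label{freeze}|k_t-k^0_{qt}|\le pn\log^2n\quad\text{for all }t.\end{equation}

\part{Asymptotics}

We treat stationary reds in Section \ref{sec:frozen}, the Big Bang in Section \ref{sec:bang} and the mean-field phase in Section \ref{sec:mean}. These are combined in Section \ref{sec:proofs}.

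\section{Stationary reds}\label{sec:frozen}

Throughout this section $p=0$. We prove the following extension of that case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:frozen}
If $p=0$ and $1\le K\le n$ then $T(K)-\theta(K)$ is negligible.
\end{thm}

We fix an arbitrary $\eps>0$ and put $\Lambda=\log n/\log\log n$. In this section a subscript $j$ refers to the state after $j\le T$ steps, and we identify each red with its vertex. Step $j$ moves a blue from $x_j$ to $y_j$. We reveal $x_j$ together with the first $j-1$ steps, so that only $y_j$ is random at step $j$.

\subsection{Counting departures}

Let $u_j(v)$ be the number of departures from $v$ in the first $j$ steps, and define
\[\psi_j(v)=-\sum_x\eta_j(x)Z(x,v),\qquad Y_j(v)=j/n+\psi_j(v),\qquad W_j(v)=\sum_{i\le j}\bigl(PZ(x_i,v)-Z(y_i,v)\bigr).\]
Each $W(v)$ is a martingale with bounded increments. As $\eta_j-\eta_{j-1}=1_{\{y_j\}}-1_{\{x_j\}}$, the identities \eqref{Zid} give
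\begin{equation}\label{clock}Y_j(v)=Y_0(v)+u_j(v)+W_j(v),\qquad Y_0(v)=\Psi_v/n,\qquad Y_T(v)=T/n.\end{equation}
Green's function martingales are familiar from internal diffusion-limited aggregation (see \cite{JLS}). A decomposition similar to \eqref{clock}, with the variance controlled by the departure counts, is used on $\mathbb Z^d$ in \cite{BP}.

Let $C_1$ be a large constant, and let $\zeta$ be the first $j$ such that $j=T$ or $\max_vu_j(v)\ge C_1\log n$. By \eqref{Z2}, the conditional variances of the increments of $W(v)$ up to step $\zeta$ sum to at most
\begin{equation}\label{variance}\sum_{x,y}u_\zeta(x)P(x,y)Z(y,v)^2\le\gamma^{-2}(C_1\log n+1).\end{equation}

\begin{lem}\label{lem:good}
If $C_1$ is large enough then the following event $\mathcal G$ has high probability.
\begin{enumerate}[(a),nosep]
\item $\zeta=T$.
\item No vertex ever holds more than $8\Lambda$ particles.
\item If $j\ge\eps n\log n$ and a red $v$ is alive after step $j$, then $\psi_j(v)\ge-C\Lambda$ and $\bar S_v\cap R^*\ne\varnothing$.
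\end{enumerate}
\end{lem}

\begin{proof}
As $r_t=k_t$, Lemma \ref{lem:redsites} and \eqref{steps} give $T\le Cn\log n$ with high probability. The reds occupy distinct vertices, so \eqref{Z1} gives $\psi_j(v)\le C\log n$ for all $j$. For large $C_1$, Freedman's inequality and \eqref{variance} show that with high probability $|W_\zeta(v)|\le\frac12C_1\log n$ for all $v$. Then \eqref{clock} gives $u_\zeta(v)\le(C+\frac12C_1)\log n<C_1\log n$ for all $v$, which implies (a).

For the other parts we use the following observation. Let $F_t$ be the sum of a function $f:V\to[0,1]$ over the positions of at most $n$ independent rate $1$ walks, and suppose that $\EE F_t\le1$ for all $t\ge t'$. Then
\begin{equation}\label{sup}\PP\bigl(F_t\ge8\Lambda\text{ for some }t\in[t',n^2]\bigr)=O(n^{-4}).\end{equation}
Indeed, for each $t\ge t'$ the Chernoff bound gives $\PP(F_t\ge8\Lambda)\le(\ee/8\Lambda)^{8\Lambda}\le n^{-7}$. After $F_t$ first reaches $8\Lambda$, it is unchanged for time $1/n$ with probability at least $1/\ee$. Integrating over $t$ gives \eqref{sup}.

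We may assume \eqref{crude}, so extinction occurs before time $n^2$. Applying \eqref{sup} to all the blue walks, with $f$ the indicator of a vertex, gives (b).

Let $t_0=\log^4n$. With high probability fewer than $\eps n\log n$ steps occur by time $2t_0$, so for (c) we need only consider later times. Condition on the state at time $t_0$, when there are at most $n/\log^2n$ live blues. By \eqref{mix} and \eqref{Z1}, we can apply \eqref{sup} to their walks, with $t'=2t_0$ and $f=\gamma|Z(\cdot,v)|$. Thus with high probability the blues contribute at least $-C\Lambda$ to $\psi_j(v)$, for all $v$ and all relevant $j$. The reds contribute at least $-1$, by \eqref{Z1}.

Finally, by Lemma \ref{lem:target}, a walk stays in a given branch for time $t_0$ with probability at most $n\ee^{-\gamma t_0/2}$. So with high probability no blue walk stays in any branch throughout $[0,t_0]$. Suppose that a red $v\notin R^*$ is alive at time $t_0$, and let $S$ be a branch at $v$. Every blue that started in $S$ was annihilated before its walk reached $v$, and hence by a red in $S$. So $|R\cap S|\ge|B\cap S|$, giving $|R\cap S|\ge(|S|-1)/2$. By Lemma \ref{lem:cut}, $S$ meets $R^*$.
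\end{proof}

\subsection{Survival martingales}

For $v\in R$ define
\[M_j(v)=\prod_{i\le j:\ x_i\in U_v}\frac{H(y_i,v)}{H(x_i,v)-1}.\]
This is a non-negative martingale with $M_0(v)=1$, because $PH(x,v)=H(x,v)-1$ for $x\ne v$. Each factor is at most $C$ by Lemma \ref{lem:escape}. If $v\in R^*$ then $M_j(v)>0$ exactly when $v$ is alive after step $j$.

\begin{lem}\label{lem:logM}
On $\mathcal G$, if a red $v$ is alive after step $j$ then
\[\log M_j(v)=\frac{nY_j(v)-\Psi_v}{H_v}+O(\Lambda).\]
\end{lem}

\begin{proof}
No particle has yet moved to or from $v$, so no step has entered or left $U_v$. Writing $\phi(x)=H(x,v)/H_v=1-Z(x,v)/z_v$, we therefore have
\[\log M_j(v)=\sum_{x\in U_v}(\eta_j(x)-\eta_0(x))\log\phi(x)-\sum_{x\in U_v}u_j(x)\log\Bigl(1-\frac1{H(x,v)}\Bigr).\]
On $U_v$ we have $c\le\phi\le C$ by Lemma \ref{lem:escape}, so $\log\phi(x)=-Z(x,v)/z_v+O(Z(x,v)^2)$. By \eqref{Z2}, Lemma \ref{lem:good}(b) and $|\bar S_v|\le C$, the first sum is $(\psi_j(v)-\psi_0(v))/z_v+O(\Lambda)$. Also, for $x\in U_v$,
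\[-\log\bigl(1-1/H(x,v)\bigr)=1/H_v+O\bigl(|Z(x,v)|/n+1/n^2\bigr).\]
As $u_j(x)\le C\log n$ for all $x$, the second term is $j/H_v+O(n^{-1}\log^2n)$ by \eqref{Z1}.
\end{proof}

The upper bound in Theorem \ref{thm:frozen} will follow from Markov's inequality. For the lower bound we show that a weighted sum of the martingales is concentrated. Since each of them ends at zero, many must first become large.

\begin{lem}\label{lem:lower}
Suppose that $0\le s\le Cn\log n$ and $N(s)\ge\log^5n$. Then with high probability $T(N(s)/\log n)\ge s-\eps n\log n$.
\end{lem}

\begin{proof}
For $v\in R^*$ let $\omega_v=\min\{1,\ee^{(\Psi_v-s)/H_v}\}$, so $\omega_v\ge n^{-C}$ and $\sum_v\omega_v=N(s)$. Let $\sigma_v$ be the first $j\le\zeta$ with $\omega_vM_j(v)\ge1$, or $\infty$ if there is none. Put
\[a_j(v)=\omega_vM_{\min(j,\sigma_v,\zeta)}(v),\qquad X_j=\sum_{v\in R^*}a_j(v).\]
Then $0\le a_j(v)\le C$ and $X_0=N(s)$. The maximal inequality $\PP(\max_ja_j(v)\ge x)\le\omega_v/x$ gives
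\begin{equation}\label{maximal}\PP(\sigma_v<\infty)\le\omega_v,\qquad\EE\max_ja_j(v)\le C\omega_v\log n.\end{equation}

We now bound the variance of $X_\zeta$. Write $\Delta_j(v)=W_j(v)-W_{j-1}(v)$. If $x_j\ne v$ then $H(y_j,v)-(H(x_j,v)-1)=n\Delta_j(v)$, so in all cases $|a_j(v)-a_{j-1}(v)|\le Ca_{j-1}(v)|\Delta_j(v)|$. As $\sum_v|\Delta_j(v)|\le C\log n$ by \eqref{Z1}, we get
\[(X_j-X_{j-1})^2\le C\log n\sum_{v\in R^*}a_{j-1}(v)|\Delta_j(v)|.\]
The conditional mean of $|\Delta_j(v)|$ is at most $2\sum_yP(x_j,y)|Z(y,v)|$. By \eqref{Z1} and the definition of $\zeta$, these bounds sum over $j\le\zeta$ to at most $C\log^2n$. Hence \eqref{maximal} gives
\[\Var X_\zeta\le C\log^3n\sum_{v\in R^*}\EE\max_ja_j(v)\le CN(s)\log^4n=o(N(s)^2).\]
So with high probability $X_\zeta\ge N(s)/2$. On $\mathcal G$ we have $\zeta=T$ and $M_T(v)=0$ for all $v\in R^*$. Thus with high probability at least $cN(s)$ vertices have $\sigma_v<\infty$.

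Call such a vertex \emph{bad} if $W_j(v)<W_{\sigma_v}(v)-\Lambda$ for some $j\in[\sigma_v,\zeta]$, and \emph{good} otherwise. By Kolmogorov's inequality, \eqref{variance} and \eqref{maximal}, the expected number of bad vertices is at most $CN(s)\Lambda^{-2}\log n=o(N(s))$. We may therefore assume that $\mathcal G$ holds and that there are at least $cN(s)$ good vertices.

A good vertex $v$ is alive after step $\sigma_v$, and $\log M_{\sigma_v}(v)\ge(s-\Psi_v)/H_v$. By Lemma \ref{lem:logM} we have $Y_{\sigma_v}(v)\ge s/n-C\Lambda$. Since $u_j(v)$ is non-decreasing, \eqref{clock} then gives
\[Y_j(v)\ge s/n-C\Lambda\qquad\text{for all }\sigma_v\le j\le T.\]
In particular $T\ge s-Cn\Lambda$. Now take $j=\lfloor s-\eps n\log n\rfloor$, which we may assume is non-negative. Each good $v$ either has $\sigma_v>j$, and so is alive after step $j$, or has $\psi_j(v)\ge\frac12\eps\log n$. By \eqref{Z1} we have $\sum_v|\psi_j(v)|\le Ck_j\log n$, so there are at most $(1+C/\eps)k_j$ good vertices. Hence $k_j\ge N(s)/\log n$, as required.
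\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frozen}]
Write $\theta=\theta(K)$. For the upper bound let $j=\lceil\theta+\eps n\log n\rceil$, and put $k_j=0$ if $j>T$. By Lemma \ref{lem:good}(c), we need only consider reds $v$ for which we can fix some $w=w(v)\in\bar S_v\cap R^*$. For $x\notin S_v$ we have $H(x,w)=H(x,v)+H(v,w)$. As $|B|=|R|$ and $|S_v|\le C$, it follows that $\Psi_v=\Psi_w+O(n)$ and $H_v\le H_w+C$.

Suppose that $\Psi_w\le\theta$. If $\mathcal G$ holds and $v$ is alive after step $j$, then Lemmas \ref{lem:good}(c) and \ref{lem:logM} give
\[\log M_j(v)\ge\frac{j-\Psi_v}{H_v}-C\Lambda\ge\frac{\theta-\Psi_w}{H_w}.\]
By Markov's inequality, this has probability at most the term of $N(\theta)$ indexed by $w$. The same bound on the survival probability is trivial if $\Psi_w>\theta$. Each $w$ equals $w(v)$ for at most $C$ vertices $v$, since they all lie in one maximal set $\bar S_x$. So $\EE(k_j1_{\mathcal G})\le CN(\theta)\le CK$, and with high probability $T(K\log n)\le j$. As $T(K)-T(K\log n)$ is negligible, $T(K)\le\theta+2\eps n\log n$ with high probability.

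For the lower bound we may assume that $s:=\theta-\eps n\log n$ is positive, so $N(\theta)=K$. If $K\ge\log^5n$ then Lemma \ref{lem:lower} gives $T(K/\log n)\ge s$ with high probability, which suffices. If $K<\log^5n$ then $T-T(K)$ is negligible, and we consider two cases. If some $v\in R^*$ has $\Psi_v\ge s$, then \eqref{clock} and \eqref{variance} give $T\ge\Psi_v+nW_T(v)\ge s-\eps n\log n$ with high probability. Otherwise $N(s)\ge n^{\gamma\eps}N(\theta)\ge\log^5n$, since $H_v\le n/\gamma$, and Lemma \ref{lem:lower} gives the same conclusion. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{cor:theta}
For $1\le K\le n$, writing $H_{\min}=\min_vH_v$, we have
\[H_{\min}\log(n/K)-Cn\le\theta(K)\le\gamma^{-1}n\log(n/K)+o(n\log n).\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{thm:frozen}, \eqref{steps} and Lemmas \ref{lem:initial} and \ref{lem:redsites}, as $q=1$ and $r_t=k_t$. For the lower bound, note that $\sum_v\Psi_v^2=n^2\|Z\eta_0\|^2\le\gamma^{-2}n^3$. By Lemma \ref{lem:cut}, at least $cn$ vertices of $R^*$ have $\Psi_v\ge-Cn$. So $N(s)\ge cn\,\ee^{-(s+Cn)/H_{\min}}$ for all $s\ge0$.
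\end{proof}

\section{Surviving the Big Bang}\label{sec:bang}

We now return to general $p$, and show that many particles live long enough for the blues to mix.

\begin{prop}\label{prop:bang}
Let $t=\log^an$ for a fixed $a\ge1$. Then $k_t\ge n^{1-o(1)}$ with high probability.
\end{prop}

For slow reds this will follow from the previous section. Otherwise we use the next lemma. As in \cite{BL,CRS}, we couple two copies of the process and follow their difference using tracers. If many tracers survive then the two copies cannot both be small.

\begin{lem}\label{lem:tracer}
For $\log n\le t\le\sqrt n$ we have $\EE k_t\ge cp^{2L}n/t$, with $L$ as in Lemma \ref{lem:escape}.
\end{lem}

\begin{proof}
We may assume $p>0$. Let $0<\beta\le1/4$, and let $\eta_0'$ be the result of running the process for time $\beta$. We couple a process $\eta'$ started from $\eta_0'$ with a process $\eta$ started from $\eta_0$, as follows. At each vertex, match as many particles as possible of one process with particles of the same colour in the other. Matched particles jump together, all other particles jump independently, and we match afresh after every jump. As $\eta_t'$ has the law of $\eta_{t+\beta}$, we have
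\[\EE\sum_x|\eta_t'(x)-\eta_t(x)|\le4\,\EE k_t.\]

Each step of the initial run, say from $x$ to $y$, contributes $\pm(1_{\{y\}}-1_{\{x\}})$ to $\eta_0'-\eta_0$. We place two \emph{partner} tracers with the corresponding signs at $x$ and $y$. Whenever two active tracers of opposite signs share a vertex, including at time $0$, we make both inactive, one such pair at a time. Inactive tracers continue as independent rate $q$ walks. There are $|\eta_s'(x)-\eta_s(x)|$ unmatched particles at $x$ at time $s$. We assign the active tracers at $x$ bijectively to these particles, and each tracer jumps with its particle. This maintains the property that the signs of the active tracers at $x$ agree and sum to $\eta_s'(x)-\eta_s(x)$.

Thus the expected number of active tracers at time $t$ is at most $4\,\EE k_t$. A tracer stays active until it meets another one. Every tracer takes random walk steps at a rate that is always $p$ or $q$, so Lemma \ref{lem:meet}(b) applies to any two of them.

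First consider partners starting at $x$ and $y$, named so that $x\in U_y$. At any moment, the next jump of the pair is made by the first tracer with probability at least $p$. By Lemma \ref{lem:escape}, with probability at least $cp^L$ this tracer reaches some $w$ with $Z(w,y)\le1/3$, without visiting $y$ and before its partner moves. As $g_t(w,y)\le2/3$, the partners avoid each other up to time $t$ with probability at least $cp^L$. The expected number of pairs of partners is $\int_0^\beta\EE k_s\,ds\ge\beta n/4$, since $\EE k_s\ge(1-s)k_0$.

Next consider tracers from different steps. Given the initial run, the expected number of ordered pairs of these that meet by time $t$ is at most the sum of $g_t$ over their starting positions. As $g_t\ge0$, we may enlarge this sum to include all jumps of the walks in the initial run, whether or not the particle was alive. Since $P_s$ is doubly stochastic, the expected number of these jumps with a given endpoint is at most $2\beta$. By independence, pairs of jumps of different walks contribute at most
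\[4\beta^2\sum_{x,y}g_t(x,y)=4C_0\beta^2nt\]
in expectation. Each walk makes at most $\beta^2$ ordered pairs of jumps in expectation, and $g_t\le C$, so pairs from the same walk contribute at most $C\beta^2n$.

Altogether $4\,\EE k_t\ge cp^L\beta n-C\beta^2nt$. Taking $\beta$ to be a small constant multiple of $p^L/t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bang}]
Fix a small $\eps>0$. If $p\ge n^{-2\eps}$ then Lemma \ref{lem:tracer} and \eqref{conc} give $k_t\ge n^{1-5L\eps}$ with high probability. Suppose that $p<n^{-2\eps}$. By Theorem \ref{thm:frozen} and Corollary \ref{cor:theta}, with high probability the process with stationary reds takes at least $\frac12\eps n\log n$ steps to fall below $n^{1-\eps}$ blues. It takes a negligible number of steps by time $t$, so with high probability $k_t^0\ge n^{1-\eps}$. Then $k_t\ge\frac12n^{1-\eps}$ by \eqref{freeze}.
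\end{proof}

\section{The mean-field phase}\label{sec:mean}

In this section we obtain the second term of Theorem \ref{thm:main}.

\begin{prop}\label{prop:late}
The variable $I[1,\kappa]-m_p\log\kappa$ is negligible.
\end{prop}

Put $\delta=1/\log n$ and let $\tau\ge\log^2n$. Time $\tau$ is enough for the blue walks to mix, and also for the red walks if $p\tau\ge\log^2n$. We call a time $t$ \emph{quiet} if $k_{t+\tau}\ge(1-\delta^2)k_t$. Shortly after a quiet time, the live particles make up almost all of a family of independent mixed walks. This lets us follow the process until another quiet time.

We will use the following theorem of Aldous and Brown \cite{AB}. Let $\sigma$ be the hitting time of a non-empty proper set of states for a stationary, irreducible, reversible, finite continuous-time Markov chain with spectral gap $\lambda$. Then for all $t\ge0$,
\begin{equation}\label{AB}\bigl|\PP(\sigma>t)-\ee^{-t/\EE\sigma}\bigr|\le(\lambda\,\EE\sigma)^{-1}.\end{equation}

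\begin{lem}\label{lem:round}
Start from any state with $k$ particles of each colour, where $\log^{20}n\le k\le n/(\tau\log^{20}n)$, and let $\ell=\delta n/k$. Outside an event of probability $O(\delta^{10})$, if time $0$ is quiet then
\begin{enumerate}[(a),nosep]
\item time $\ell$ is quiet and $k-k_\ell\le2\delta k$;
\item if $p\tau\ge\log^2n$ then $k-k_\ell=(n/m_p+O(\delta))\delta k$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\tau\le\delta^{19}\ell$. By \eqref{mix}, outside an event of probability $O(n^{-10})$ we can couple the blue walks from time $\tau$ onwards with independent stationary walks that are independent of the red walks. In (b) we do the same for the red walks. We work with the coupled walks.

Let $k_t'$ count the live blues in the system that starts at time $\tau$ with all $2k$ particles alive. If time $0$ is quiet then $|k_\ell-k_\ell'|\le2\delta^2k$ by Lemma \ref{lem:delete}. By \eqref{conc} we may assume that $|k_\ell'-\EE k_\ell'|\le\delta^2k$.

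Consider a period of length $s$ and a fixed path with $J$ jumps in it. A stationary walk of rate $\rho$ meets this path with probability at most
\begin{equation}\label{path}(1+J+\rho s)/n,\end{equation}
since a first meeting occurs at the start or at a jump of one of the two. So a given red walk and blue walk meet in a period of length $s$ after time $\tau$ with probability at most $(1+s)/n$. Hence $k-\EE k_\ell'\le k^2\ell/n=\delta k$, which gives $k-k_\ell\le2\delta k$. Similarly, the expected number of pairs that meet in $[\ell,\ell+\tau]$ is at most $k^2(1+\tau)/n\le2\delta^{20}k$. By Markov's inequality we may assume that there are at most $\delta^2k/2$ of them, so time $\ell$ is quiet. This proves (a).

For (b), let $\alpha$ be the probability that a given red walk and blue walk meet in $[\tau,\ell]$. The pair is a reversible chain with gap $p\gamma$, and $m_p=\Theta(n)$ by Lemma \ref{lem:meet}(a). So \eqref{AB} gives
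\[\alpha=1-\ee^{-(\ell-\tau)/m_p}+O(\tau/n)=(1+O(\delta))\ell/m_p.\]
A pair that meets annihilates unless one of its members meets a second particle of the other colour. By conditioning on one walk and using \eqref{path}, the probability that it meets two other given walks is $O(\ell^2/n^2)$. Therefore
\[k-\EE k_\ell'=k^2\alpha+O(k^3\ell^2/n^2)=(n/m_p+O(\delta))\delta k.\qedhere\]
\end{proof}

By a \emph{round} we mean a period $[t,t+\delta n/k_t]$ over which conclusions (a) and (b) of Lemma \ref{lem:round} hold, with $t$ in place of time $0$.

\begin{lem}\label{lem:iterate}
With high probability there are times $t_1\le t_2$, with $\tau\log^{22}n\le t_1\le2\tau\log^{22}n$ and $k_{t_2}<\log^{20}n$, such that $[t_1,t_2]$ is a single point or a union of consecutive rounds.
\end{lem}

\begin{proof}
Consider the times $\tau\log^{22}n+i\tau$ for $0\le i\le\lceil\log^3n\rceil$. At least one is quiet: if all but the last fail to be quiet then no particles remain at the last, because $(1-\delta^2)^{\log^3n}n\le1$.

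From each of these times, iterate the map $t\mapsto t+\delta n/k_t$ at most $3\log^3n$ times, stopping if $k_t$ is outside the range of Lemma \ref{lem:round}. This defines $O(\log^6n)$ stopping times, so with high probability the exceptional event of that lemma occurs at none of them. Assume this and \eqref{crude}, so that $k_t$ is never above the range. Starting from a quiet time $t_1$, we then obtain consecutive rounds. Each contributes at least $(1-2\delta)\delta n$ to $I$, so there are fewer than $2\log^3n$ of them. Thus the iteration stops because $k_t<\log^{20}n$.
\end{proof}

We apply this twice. The first application mixes only the blues, and rules out a sudden collapse before the reds have mixed.

\begin{cor}\label{cor:density}
With high probability $k_t=n^{1+o(1)}/t$ uniformly for $1\le t\le n/\log^{21}n$.
\end{cor}

\begin{proof}
The upper bound is \eqref{crude}. Apply Lemma \ref{lem:iterate} with $\tau=\log^2n$. By Proposition \ref{prop:bang} we may assume that $k_{t_1}\ge n^{1-o(1)}$, which deals with $t\le t_1$. In a round of length $\ell$, the value of $1/k_t$ increases by at most $3\ell/n$. So $1/k_t\le n^{-1+o(1)}+3t/n$ at the endpoints of all rounds. Taking $t=t_2$ shows that $t_2>n/\log^{21}n$. The result follows, as $k_t$ changes by a factor $1+o(1)$ within a round.
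\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:late}]
If $\kappa\le\log^{46}n$ then both terms are negligible by Proposition \ref{prop:narrow}. Otherwise, apply Lemma \ref{lem:iterate} with $\tau=p^{-1}\log^2n$. By Corollary \ref{cor:density}, with high probability $k_{t_1}=\kappa n^{o(1)}$, and hence also $1\le k_{t_2}<\log^{20}n$. In each round $\int k_t\,dt$ increases by $(1+O(\delta))\delta n$, while $\log k_t$ decreases by $(1+O(\delta))\delta n/m_p$. So
\[\int_{t_1}^{t_2}k_t\,dt=(1+O(\delta))\,m_p\log(k_{t_1}/k_{t_2})=m_p\log\kappa+o(n\log n).\]
For some deterministic $b=n^{o(1)}$, this integral differs from $I[1,\kappa]$ by at most $I[1,\log^{20}n]+I[\kappa/b,\kappa b]$. This is negligible by Proposition \ref{prop:narrow}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this final section we combine the two phases and then treat the special cases.

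\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{steps} and Propositions \ref{prop:narrow} and \ref{prop:late}, it is enough to show that $I[\kappa,n]-\theta(\kappa)$ is negligible; uniform integrability then gives convergence in mean. If $p>\log^{-5}n$ then both terms are negligible, by Proposition \ref{prop:narrow} and Corollary \ref{cor:theta}.

Otherwise $q=1-o(1)$. Let $K=\kappa\log^4n$, and write $I^0$ for the integrals of the process with stationary reds. By \eqref{freeze}, with high probability $|k_t-k^0_{qt}|\le K/\log^2n$ for all $t$, and so
\[(1-o(1))I^0[2K,n]\le I[K,n]\le(1+o(1))I^0[K/2,n].\]
By Proposition \ref{prop:narrow}, replacing each of $2K$, $K$ and $K/2$ by $\kappa$ has a negligible effect. Finally, $I^0[\kappa,n]-\theta(\kappa)$ is negligible by \eqref{steps} and Theorem \ref{thm:frozen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By \eqref{Z2} and Lemma \ref{lem:meet}(a), both $H_{\min}$ and $m_p$ lie between $n-2$ and $n/\gamma$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:theta}.
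\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
If $p\ge n^{-o(1)}$ then $\theta(\kappa)=o(n\log n)$ by Corollary \ref{cor:theta}, which gives (a).

For (b), let $X$ be the set of exceptional vertices. Two stationary walks with rates $p$ and $q$ meet by time $n\log n$ with high probability. They meet in $X$ by that time with probability at most $|X|(1+n\log n)/n^2=o(1)$. So $m_p=(1+o(1))h$ by Lemma \ref{lem:meet}(a). Discarding $X$ in the proof of Corollary \ref{cor:theta} gives $\theta(\kappa)\ge h\log(n/\kappa)-o(n\log n)$.

It remains to prove the reverse inequality for a random starting configuration. If $S$ contains each vertex independently with probability $1/2$, then \eqref{Z2} and Hoeffding's inequality give $|\sum_{x\in S}Z(x,v)|\le C\sqrt{\log n}$ with probability $1-O(n^{-3})$. Conditioning on $|S|=\lfloor n/2\rfloor$ multiplies the failure probability by $O(\sqrt n)$. Applying this to $R$ and $B$, with high probability $|\Psi_v|\le Cn\sqrt{\log n}$ for all $v$. Then for fixed $\eps>0$ and $s=h\log(n/\kappa)+\eps n\log n$, we have $N(s)\le(\kappa+|X|)n^{-c\eps}\le\kappa$, as required.
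\end{proof}

A random $d$-regular graph with $d\ge3$ fixed is an expander with high probability \cite{Fri}. For each fixed $\rho$, the expected number of vertices whose ball of radius $\rho$ is not a tree is $O(1)$. Letting $\rho\to\infty$ slowly and using \eqref{mix}, all but $n^{o(1)}$ vertices have $z_v=\frac{d-1}{d-2}+o(1)$, where $\frac{d-1}{d-2}$ is the expected number of visits to the root of the $d$-regular tree. This gives the value of $h$ stated in the introduction.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
For (a), fix a non-cut vertex $v$ and let $A$ be the ball of radius $\rho=\lfloor\log_2(n/\log^2n)\rfloor$ around it, so $|A|=O(n/\log^2n)$. The walk from $v$ lifts to the cubic tree, where it has speed $1/3$. So with high probability it stays in $A$ up to time $(3-o(1))\rho$. Splitting the integral defining $Z$ at time $C\log n$ and using \eqref{mix}, we obtain $\sum_{x\in A}Z(x,v)\ge(3-o(1))\rho$. Colour $A$ red and place the remaining particles uniformly at random. As $\sum_xZ(x,v)=0$,
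\[\EE\Psi_v=\frac{n^2}{n-|A|}\sum_{x\in A}Z(x,v)\ge(3/\log2-o(1))\,n\log n.\]
Some configuration attains this bound, and it has $\theta(1)\ge\Psi_v$. Now apply Theorem \ref{thm:main}.

For (b), let $F_0$ be $K_4$ with one edge subdivided, rooted at the new vertex. Let $F_{i+1}$ consist of a triangle, one vertex of which is the root, with the other two joined to the roots of two copies of $F_i$. Then $F_i$ has $2^{i+2}$ vertices that come from copies of $K_4$, and $2^{i+2}-3$ others. Take a $2$-connected cubic expander, subdivide every edge once, and join each new vertex to the root of its own copy of $F_i$. For fixed $i$ this gives a cubic expander sequence.

Put a red on every cut vertex, and put a blue on all but two of the non-cut vertices in each copy of $F_i$. The numbers of reds and blues are equal, and the proportion of empty vertices is $O(2^{-i})$. By Lemma \ref{lem:cut}, every branch has more blues than reds. So as long as a red $v$ is alive, $\bar S_v$ contains at least as many live blues as live reds. The maximal sets $\bar S_v$ with $v$ alive are disjoint and contain all live reds, so they also contain all live blues. Thus each blue dies no later than its first exit from its copy of $F_i$, which takes $O(1)$ steps in expectation.
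\end{proof}

\end{document}
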